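# The complexity of recognizing totally positive and totally nonnegative matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the arithmetic complexity of deciding whether a real $m\times n$ matrix, $m\le n$, is totally positive or totally nonnegative. It is $n\,m^{\omega-1+o(1)}$, where $\omega$ is the exponent of matrix multiplication; earlier tests use on the order of $nm^2$ operations. The upper bound is deterministic and needs no assumption on the rank or the minors of the matrix. The algorithm also finds the totally nonnegative cell containing the matrix and the coordinates of the matrix in that cell. The matching lower bound holds for randomized algebraic computation trees with two-sided error. Finally, a randomized test for integer matrices with $L$-bit entries is obtained which uses $\widetilde O(n\,m^{\tau}L)$ bit operations, for any $\tau>\omega$.

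## Introduction

**0.1.** A real matrix is *totally positive* if all its minors are positive, and *totally nonnegative* if all its minors are nonnegative. We study the cost of recognizing these properties for an $m\times n$ matrix. Since transposition preserves both, we assume $m\le n$.

Although there are exponentially many minors, elimination gives polynomial tests. Cubic tests go back to Cryer [10] and to Gasca and Peña [12]. The latter showed that total positivity is decided by the $mn$ initial minors, and Fomin and Zelevinsky [11] describe many other criteria of this size. Goodearl, Launois and Lenagan [14] showed that Cauchon's reduction algorithm [9] recognizes total nonnegativity. It also identifies the cell of the matrix in Postnikov's decomposition [18], that is, the set of totally nonnegative matrices with the same vanishing minors; see also [16]. Adm and Garloff [1] reduced the cost of that algorithm to cubic. Carter and Johnson [8] analyze a test based on Dodgson condensation, and its cost $O(nm^2)$ is the bound quoted in the recent paper [15].

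To our knowledge, no subcubic test has been given for either property, and the complexity of the problem has not been determined. We show that it is governed exactly by matrix multiplication.

**0.2.** Let $\omega$ be the infimum of the numbers $\tau$ such that two $k\times k$ real matrices can be multiplied with $O(k^\tau)$ arithmetic operations. It is known that $2\le\omega<2.372$ [2], and the preprint [17] gives $\omega\le 9/4$. Our first result combines Theorem 2.4 and Corollary 2.5.

**Theorem A.** *Let $\tau>\omega$. There are deterministic algorithms which perform each of the following tasks with $O(n\,m^{\tau-1})$ arithmetic operations and comparisons.*

(a) *Decide whether a real $m\times n$ matrix is totally nonnegative, and whether it is totally positive.*

(b) *Given a totally nonnegative matrix, find the Cauchon diagram of its cell and its coordinates in the cell. Conversely, recover the matrix from these data.*

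(c) *Compute all initial minors of a totally positive matrix.*

**0.3.** The exponent in Theorem A(a) cannot be lowered, even with randomization. The following is Theorem 5.4; the model of computation is recalled in §4.1.

**Theorem B.** *Let $8\le m\le n$. Suppose that a randomized algebraic computation tree accepts every totally positive $m\times n$ matrix with probability at least $2/3$, and rejects every $m\times n$ matrix having a negative minor with probability at least $2/3$. Then its depth is at least*
$$\frac{n\,m^{\omega-1}}{35000}.$$

Thus both recognition problems for $n\times n$ matrices have exponent exactly $\omega$, for deterministic and for randomized algorithms. In particular, they can be solved with $n^{2+o(1)}$ operations if and only if $\omega=2$.

**0.4.** The saving in Theorem A persists when the size of the numbers is taken into account. The minors of an integer matrix with $L$-bit entries can have about $mL$ bits, so a cubic test carried out on such numbers has cost $\widetilde O(n\,m^3L)$. Theorem 3.3 gives the following improvement.

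**Theorem C.** *Let $\tau>\omega$. Total nonnegativity and total positivity of an $m\times n$ integer matrix with entries of absolute value at most $2^L$, $L\ge1$, can be decided with error probability at most $1/3$ in $\widetilde O(n\,m^{\tau}L)$ bit operations.*

We make no claim about floating point stability, and Theorem B is not a lower bound for bit complexity.

**0.5.** Theorem A rests on the fact that the steps of Cauchon reduction can be grouped into rectangular blocks, whether or not the pivots vanish. The effect of a block $D$ on the rest of the matrix is read off from the reduction of the single bordered matrix $\left[\begin{smallmatrix}0&I\\ I&D\end{smallmatrix}\right]$. Bordering by two permutation blocks and a zero block is the device used by Brown, Goodearl and Yakimov [5, Theorem 3.9] to describe torus orbits of symplectic leaves of matrices by Bruhat cells; here the border records an elimination. A recursion that groups elementary eliminations into blocks was used by Schönhage [19] for unitary triangularization.

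Lower bounds for randomized tests of membership in algebraic sets, including determinantal varieties, were obtained by Bürgisser, Karpinski and Lickteig [7], and we use their model. Andrews [3] showed that every nonzero polynomial in an ideal of minors is as hard as matrix multiplication, by degenerating it to the trace of a product of three matrices. A test for total positivity must evaluate a multiple of a maximal minor, so that result can be used to obtain Theorem B for square matrices, up to the constant. However, it yields only a bound of order $m^\omega$, however large $n$ is. We work instead at a point where many walls of the totally positive cell meet. There we obtain about $n/m$ independent traces at once, to which Schönhage's asymptotic sum inequality [20] applies.

**0.6.** We close the introduction with some notation. The space of $m\times n$ matrices over a field $\mathbb F$ is written $M_{m,n}(\mathbb F)$, and $x[I|J]$ is the submatrix of $x$ with rows $I$ and columns $J$. For $d\in\mathbb F$, put $d^+=d^{-1}$ if $d\neq0$, and $0^+=0$. The symbol $\widetilde O$ hides powers of $\log(2nL)$. The exponent $\omega(\mathbb F)$ of matrix multiplication over $\mathbb F$ depends only on the characteristic [6, Chapter 15], so $\omega=\omega(\mathbb Q)=\omega(\mathbb C)$.

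## 1. Totally nonnegative cells and Cauchon reduction

We recall the known criteria on which the paper relies, and then record the freedom in the order of the reduction steps.

**1.1. The reduction algorithm.** For a position $(i,j)$, the *step* $S_{ij}:M_{m,n}(\mathbb F)\to M_{m,n}(\mathbb F)$ makes the replacements
$$x_{i'j'}\ \longmapsto\ x_{i'j'}-x_{i'j}\,x_{ij}^+\,x_{ij'}\qquad(i'<i,\ j'<j)\tag{1.1}$$
and leaves all other entries alone. It does not change row $i$ or column $j$. Hence it is a bijection, and its inverse is given by (1.1) with a plus sign.

The *Cauchon reduction* $\mathcal C(x)$ is obtained by applying all the steps to $x$ in decreasing lexicographic order of positions. Thus $\mathcal C$ is a bijection of $M_{m,n}(\mathbb F)$.

A matrix $t$ is a *Cauchon matrix* if, whenever $t_{ij}=0$, either all entries to the left of $t_{ij}$ in its row vanish, or all entries above it in its column vanish. Its set of zero positions is its *Cauchon diagram*.

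**1.2. Theorem** (Goodearl–Launois–Lenagan [14]; see [16, Theorems 2.6 and 2.7 and the discussion following them]). *Let $x\in M_{m,n}(\mathbb R)$ and $t=\mathcal C(x)$.*

(a) *$x$ is totally nonnegative if and only if $t$ is a Cauchon matrix with nonnegative entries.*

(b) *Two totally nonnegative matrices lie in the same cell if and only if their reductions have the same Cauchon diagram.*

(c) *$x$ is totally positive if and only if all entries of $t$ are positive. In that case, with $r=\min\{m-i,n-j\}$,*
$$\det x[i,\dots,i+r\,|\,j,\dots,j+r]=t_{ij}\,t_{i+1,j+1}\cdots t_{i+r,j+r}.\tag{1.2}$$

The nonzero entries of $t$ are the *coordinates* of $x$ in its cell.

A minor is *initial* if its rows are consecutive, its columns are consecutive, and it involves the first row or the first column. Each position is the lower right corner of exactly one initial minor.

**1.3. Theorem** (Gasca–Peña [12]). *A real matrix is totally positive if and only if all its initial minors are positive.*

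**1.4. Admissible orders.** Call an ordering of a set of positions *admissible* if $(i,j)$ precedes a different position $(k,l)$ whenever $i\ge k$ and $j\ge l$. The decreasing lexicographic order is admissible.

**Lemma.** *The composition of the steps at a given set of positions is the same for all admissible orders.*

*Proof.* Two linear extensions of a finite partial order differ by a sequence of interchanges of adjacent incomparable elements. It therefore suffices to show that $S_{ij}$ and $S_{kl}$ commute when $k<i$ and $l>j$.

Let $w$ be the submatrix formed by the rows above row $i$ and the columns to the left of column $l$. Both steps change only entries of $w$. In particular, neither changes row $i$ or column $l$.

The step $S_{ij}$ adds multiples of column $j$ of $w$ to earlier columns, with coefficients determined by row $i$ of $x$. The step $S_{kl}$ adds multiples of row $k$ of $w$ to earlier rows, with coefficients determined by column $l$ of $x$. So the first multiplies $w$ on the right and the second multiplies $w$ on the left, by matrices which neither step alters. Hence they commute. ∎

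## 2. Cauchon reduction of bordered matrices

In this section $\mathbb F$ is an arbitrary field and $\tau>\omega(\mathbb F)$, so that $\tau>2$. Tests for zero are counted as operations.

**2.1. The transfer matrix of a block.** By *reducing a block* of a matrix we mean applying the steps at the positions of that rectangular block, in an admissible order. These steps act on the whole matrix. They change no entry below the block or to the right of it.

For $D\in M_{k,l}(\mathbb F)$, form the square matrix
$$\widehat D=\begin{bmatrix}0&I_l\\ I_k&D\end{bmatrix}.$$
Reducing the block $D$ of $\widehat D$ gives a matrix
$$\Gamma(D)=\begin{bmatrix}\Gamma_{11}(D)&\Gamma_{12}(D)\\ \Gamma_{21}(D)&\mathcal C(D)\end{bmatrix},$$
which we call the *transfer matrix* of $D$. It determines the effect of the block in any surroundings.

**2.2. Proposition.** *For any $A,B,C$ of compatible sizes, reducing the block $D$ transforms*
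$$\begin{bmatrix}A&B\\ C&D\end{bmatrix}\qquad\text{into}\qquad\begin{bmatrix}A+B\,\Gamma_{11}(D)\,C&B\,\Gamma_{12}(D)\\ \Gamma_{21}(D)\,C&\mathcal C(D)\end{bmatrix}.\tag{2.1}$$

*Proof.* For a matrix $y$ with the same block sizes as $\widehat D$, put
$$\vartheta(y)=\begin{bmatrix}A+By_{11}C&By_{12}\\ y_{21}C&y_{22}\end{bmatrix}.$$
The two matrices in (2.1) are $\vartheta(\widehat D)$ and $\vartheta(\Gamma(D))$. So it suffices to show that $\vartheta$ commutes with the step at each position $(i,j)$ of the lower right block.

Let $d$ be the $(i,j)$ entry of $y_{22}$. The step subtracts from $y$ the matrix
$$d^+\begin{bmatrix}c_1\\ c_2\end{bmatrix}\begin{bmatrix}r_1&r_2\end{bmatrix}.$$
Here $c_1$ is column $j$ of $y_{12}$, and $r_1$ is row $i$ of $y_{21}$. The vector $c_2$ is column $j$ of $y_{22}$ with the entries in rows $\ge i$ set to zero, and $r_2$ is row $i$ of $y_{22}$ with the entries in columns $\ge j$ set to zero.

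For $\vartheta(y)$, the data $d,c_2,r_2$ are the same, while $c_1$ and $r_1$ become $Bc_1$ and $r_1C$. This is the required compatibility. ∎

**2.3. Example.** For a $1\times1$ block,
$$\Gamma(d)=\begin{bmatrix}-d^+&1\\ 1&d\end{bmatrix}.\tag{2.2}$$
For $D=[\,c\ \ d\,]$, two steps give
$$\Gamma(D)=\begin{bmatrix}-c^+&1&0\\ (cc^+-1)d^+&-cd^+&1\\ 1&c&d\end{bmatrix}.$$
Thus $\Gamma_{11}(D)$ is $(-1/c,\,0)^{\rm tr}$ when $c\ne0$, and $(0,\,-d^+)^{\rm tr}$ when $c=0$. The transfer matrix keeps track of vanishing pivots, which is why no genericity assumption is needed below.

**2.4. Theorem.** *For $m\le n$, the maps $\mathcal C$ and $\mathcal C^{-1}$ on $M_{m,n}(\mathbb F)$ can be evaluated deterministically with $O(n\,m^{\tau-1})$ operations.*

*Proof.* We first compute $\Gamma(D)$ for a block $D$ with at most $2^e$ rows and at most $2^e$ columns. Let $T(e)$ be the worst-case cost. By (2.2), $T(0)=O(1)$.

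For $e\ge1$, split $D$ into four quadrants with sides at most $2^{e-1}$, ignoring empty ones. Reduce these four blocks of $\widehat D$ in the order southeast, southwest, northeast, northwest. The resulting order on the positions of $D$ is admissible, so the outcome is $\Gamma(D)$ by Lemma 1.4.

To reduce one quadrant, compute recursively the transfer matrix of its current contents. Then apply (2.1) to the submatrix whose upper left corner is that of $\widehat D$ and whose lower right corner is that of the quadrant. This takes four products and one sum of matrices with sides at most $2^{e+1}$. Hence
$$T(e)\le4\,T(e-1)+O(2^{\tau e}).$$
Since $\tau>2$, we get $T(e)=O(2^{\tau e})$.

Now write $x=[\,x_1\ \cdots\ x_q\,]$, where $q=\lceil n/m\rceil$ and each strip $x_i$ has at most $m$ columns. Reducing the strips from right to left is admissible. A strip has no rows above it. So by (2.1), its only effect outside itself is to multiply all strips to its left by the $m\times m$ matrix $\Gamma_{21}$. We accumulate these factors. Put $P_q=I_m$, and for $i=q,\dots,1$ compute
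$$D_i=P_ix_i,\qquad \Gamma(D_i),\qquad P_{i-1}=\Gamma_{21}(D_i)\,P_i .$$
Then $\mathcal C(x)=[\,\mathcal C(D_1)\ \cdots\ \mathcal C(D_q)\,]$. The total cost is $O(q\,m^\tau)=O(n\,m^{\tau-1})$.

For $\mathcal C^{-1}$, change the sign in (1.1) and reverse all orders. Lemma 1.4, Proposition 2.2 and the quadrant recursion hold with the same proofs, and give transfer matrices $\Gamma'(D)$ at the same cost. For $t=[\,t_1\ \cdots\ t_q\,]$, the $i$-th strip of $\mathcal C^{-1}(t)$ is
$$\Gamma'_{21}(t_q)\cdots\Gamma'_{21}(t_{i+1})\;\mathcal C^{-1}(t_i).$$
These products are again accumulated for $i=q,\dots,1$. ∎

**2.5. Corollary.** *The tasks in Theorem A can be performed with $O(n\,m^{\tau-1})$ operations.*

*Proof.* Compute $t=\mathcal C(x)$. The signs of its entries and the Cauchon condition are checked in $O(mn)$ operations. Parts (a) and (b) then follow from Theorems 1.2 and 2.4.

For (c), reverse the order of both the rows and the columns of $x$. This preserves total positivity and turns the initial minors into the minors (1.2). They are obtained from the reduction of the reversed matrix by at most $mn$ multiplications. ∎

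## 3. Integer matrices

We now apply Theorem 2.4 modulo primes. This requires bounds on the input and output of the reduction, but none on its intermediate values. Throughout the section, $x$ is an $m\times n$ integer matrix with entries of absolute value at most $2^L$, and
$$B=m\bigl(L+\lceil\log_2m\rceil\bigr).$$
Every minor of $x$ has absolute value at most $m!\,2^{mL}\le2^B$. Call a rational matrix *small* if the numerators and denominators of its entries, in lowest terms, have absolute value at most $2^B$.

**3.1. Lemma.** *If $x$ is totally nonnegative, then $t=\mathcal C(x)$ is small.*

*Proof.* We use the lacunary sequences of [16, Definition 3.1]. These are certain sequences of positions $(i_0,j_0),\dots,(i_r,j_r)$, strictly increasing in both coordinates, with $t_{i_sj_s}\ne0$ for $s\ge1$. By [16, Corollary 3.4], one starts at every position. By [16, Proposition 4.1], each satisfies
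$$\det x[i_0,\dots,i_r\,|\,j_0,\dots,j_r]=t_{i_0j_0}\cdots t_{i_rj_r}.$$
If $r\ge1$, the defining conditions are inherited by the sequence with its first term removed. Hence $t_{i_0j_0}$ is either an entry of $x$ or a quotient of two minors of $x$. ∎

**3.2. Lemma.** *Let $t$ be small, and let $Q\le2^{2mnB}$ be the absolute value of the product of the numerators and denominators of its nonzero entries.*

(a) *The matrix $Q^{mn+1}\mathcal C^{-1}(t)$ has integer entries, and the entries of $\mathcal C^{-1}(t)$ have absolute value at most $2^B(n4^B)^{mn}$.*

(b) *If $p$ is a prime not dividing $Q$, then $\mathcal C^{-1}(t)\bmod p=\mathcal C^{-1}(t\bmod p)$.*

*Proof.* The inverse steps are applied in increasing lexicographic order. When the step at $(i,j)$ is reached, row $i$ is still row $i$ of $t$. So this step multiplies the rows above row $i$ on the right by
$$I_n+\sum_{j'<j}t_{ij}^+\,t_{ij'}\,E_{jj'},\tag{3.1}$$
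where the $E_{jj'}$ are matrix units. The entries of (3.1) lie in $Q^{-1}\mathbb Z$ and have absolute value at most $4^B$. Each row of $\mathcal C^{-1}(t)$ is a row of $t$ multiplied by at most $mn$ such matrices, which proves (a).

If $p\nmid Q$, then $t$ and $t\bmod p$ have the same zero entries. Forming (3.1) therefore commutes with reduction modulo $p$, which proves (b). ∎

**3.3. Theorem.** *Let $\tau>\omega$. With error probability at most $1/3$ and $\widetilde O(n\,m^\tau L)$ bit operations, one can decide whether $x$ is totally nonnegative and, if so, compute $\mathcal C(x)$. In particular, one can decide whether $x$ is totally positive.*

*Proof.* Fix a recursive bilinear algorithm for matrix multiplication over $\mathbb Q$ with exponent at most $\tau$. It works over $\mathbb F_p$ for all $p$ outside a fixed finite set, which we exclude.

Below, a *random prime* is uniformly distributed among the remaining primes up to $(2nL)^c$, for a sufficiently large constant $c$. We reject if sampling such a prime takes more than a suitable polylogarithmic time. The probability that this ever happens can be made smaller than $1/100$. The algorithm is as follows.

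1. Choose $2B+2$ random primes, and reject if two coincide. Compute $\mathcal C(x\bmod p)$ for each of them.
2. By Chinese remaindering and rational reconstruction, find a small matrix $t$ with these reductions. Reject if there is none. There is at most one, since the product of the primes exceeds $2\cdot4^B$.
3. Reject unless $t$ is a nonnegative Cauchon matrix.
4. Choose a new random prime $p_0$. Accept, with output $t$, if $p_0\nmid Q$ and $\mathcal C(x\bmod p_0)=t\bmod p_0$. Otherwise reject.

Suppose $x$ is totally nonnegative. By Lemmas 3.1 and 3.2(b), we have $\mathcal C(x\bmod p)=\mathcal C(x)\bmod p$ for all but at most $2mnB$ primes. For large $c$, with probability at least $9/10$ the chosen primes are distinct and avoid these exceptions. The algorithm then accepts with output $\mathcal C(x)$.

Suppose $x$ is not totally nonnegative and step 4 is reached. By Theorem 1.2(a), $\mathcal C^{-1}(t)\ne x$. By Lemma 3.2(a), the nonzero integer matrix $Q^{mn+1}(\mathcal C^{-1}(t)-x)$ has entries of bit length polynomial in $nL$. By Lemma 3.2(b), acceptance forces $p_0$ to divide all of them. For large $c$ this has probability at most $1/10$.

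There are $O(B)$ applications of Theorem 2.4, each costing $\widetilde O(n\,m^{\tau-1})$ bit operations. Reduction modulo all the primes, Chinese remaindering and rational reconstruction cost $\widetilde O(B)$ per entry [13, Chapter 10], [21]. Since $B=\widetilde O(mL)$, the bound follows. The last assertion follows from Theorem 1.2(c). ∎

## 4. Computation trees near the boundary of the totally positive cell

In this section and the next, $8\le m\le n$. We show first that a recognition algorithm evaluates a polynomial which detects many walls of the totally positive cell simultaneously.

**4.1. The model.** An *algebraic computation tree* is a finite rooted tree whose leaves are labelled "accept" or "reject". Each internal node does one of two things:

- it applies one of $+,-,\times,/$ to inputs, real constants or earlier results; or
- it branches according to the sign, possibly zero, of one such quantity.

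Division by zero must not occur. The *depth* is the largest number of internal nodes on a path from the root to a leaf. A *randomized* tree has finitely many additional real inputs $\rho$, drawn from a Borel probability distribution independent of the matrix [7]. We say that a randomized tree *separates* if it satisfies the hypothesis of Theorem B.

A polynomial is *computed with $\Lambda$ multiplications* if there are polynomials $q_1,\dots,q_\Lambda$ with the following properties. Each $q_i$ is a product of two linear combinations of $1$, the variables and the earlier $q$'s. The given polynomial is a linear combination of $1$, the variables and all the $q$'s.

**4.2. Coordinates on the last row.** For $1\le j\le n$, put $\mu_j=\min\{m,j\}$ and
$$V_j=\{m-\mu_j+1,\dots,m\},\qquad W_j=\{j-\mu_j+1,\dots,j\},\qquad \delta_j(x)=\det x[V_j|W_j].$$
Let $x'$ consist of the first $m-1$ rows of $x$. The initial minors of $x$ are those of $x'$ together with $\delta_1,\dots,\delta_n$.

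The minor $\delta_j$ is linear in $x_{m1},\dots,x_{mj}$ and does not involve the rest of the last row. The coefficient of $x_{mj}$ is an initial minor of $x'$, or $1$ if $j=1$. Hence, when $x'$ is totally positive, $\delta_1,\dots,\delta_n$ are linear coordinates on the last row.

Put $h=\lfloor m/4\rfloor$ and $b=\lfloor(n+m)/(2m)\rfloor$. Then $h\ge2$, $h\ge m/6$ and $b\ge n/(3m)$. For $0\le a<b$, define the sets of columns
$$Q_a=\{2ma+1,\dots,2ma+4h\},\qquad K_a=\{k(a,i)\mid 1\le i\le h\},$$
where $k(a,i)=2ma+2h+2i-1$. Let $K$ be the union of the $K_a$, so that
$$|K|=bh\ge n/18.\tag{4.1}$$
Since $4h\le m$, every $j\in K_a$ satisfies
$$j+1\in Q_a\setminus K,\qquad Q_a\cap\{1,\dots,j\}\subseteq W_j,\qquad W_j\cap Q_{a'}=\varnothing\quad(a'\ne a).\tag{4.2}$$

Let $\mathcal P$ be the nonempty open set of pairs $p=(x',(d_j)_{j\notin K})$ with $x'$ totally positive and all $d_j>0$. For $p\in\mathcal P$ and $s\in\mathbb R^K$, let $x(p,s)$ be the unique matrix with first rows $x'$ such that
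$$\delta_j=d_j\quad(j\notin K),\qquad\qquad \delta_j=s_j\quad(j\in K).$$
Then $(p,s)$ are coordinates on the open set
$$\mathcal U=\{x\mid x'\text{ is totally positive and }\delta_j(x)>0\text{ for }j\notin K\}.$$
The entries of $x(p,s)$ are affine in $s$, with coefficients that are rational functions of $p$ defined throughout $\mathcal P$. By Theorem 1.3, $x(p,s)$ is totally positive if all $s_j>0$. It has a negative minor if some $s_j<0$.

**4.3. Initial forms.** Let $g$ be a nonzero real polynomial in the matrix entries. Then $g(x(p,s))$ is a nonzero polynomial in $s$, with coefficients rational in $p$. Write $\operatorname{in}(g)$ for its homogeneous part of lowest degree in $s$, and $\operatorname{ord}(g)$ for that degree. Thus
$$g(x(p,\epsilon s))=\epsilon^{\operatorname{ord}(g)}\operatorname{in}(g)(p,s)+O(\epsilon^{\operatorname{ord}(g)+1}).\tag{4.3}$$
Define
$$\operatorname{Supp}(g)=\{j\in K\mid \operatorname{in}(g)\text{ has positive degree in }s_j\}.$$
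Initial forms are multiplicative, and degrees in $s_j$ add. Therefore
$$\operatorname{Supp}(g_1g_2)=\operatorname{Supp}(g_1)\cup\operatorname{Supp}(g_2).\tag{4.4}$$

**4.4. Proposition.** *If a randomized tree of depth $D$ separates, then there is a nonzero polynomial $G$, computed with at most $3D$ multiplications, such that $|\operatorname{Supp}(G)|\ge|K|/3$.*

*Proof.* Fix $\rho$ for the moment. Represent each quantity in the tree as a quotient $f/f'$ of polynomials in the matrix entries, using the usual rules for fractions without cancellation. The denominator is nonzero at every input that reaches the node in question. Each arithmetic node costs at most three multiplications of polynomials.

At a node which branches on $f/f'$, the branch is determined by the sign of the *test polynomial* $ff'$. Forming it and multiplying it into a running product costs two multiplications. So the product of the nonzero test polynomials along any path is computed with at most $3D$ multiplications.

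For $s\in\mathbb R_{>0}^K$ and $j\in K$, let $s^{(j)}$ be obtained by changing the sign of $s_j$. Call $(p,s)$ *generic for $\rho$* if, for every nonzero test polynomial $g$ of the tree, $\operatorname{in}(g)$ is nonzero at $(p,s)$ and at all the points $(p,s^{(j)})$. The tree is finite, so for each $\rho$ almost every $(p,s)$ is generic.

Now choose $(p,s)$ independently of $\rho$, from an absolutely continuous probability distribution on $\mathcal P\times\mathbb R_{>0}^K$. For $\epsilon>0$, let $J_\epsilon(\rho,p,s)$ be the set of $j\in K$ for which the tree gives different answers on $x(p,\epsilon s)$ and $x(p,\epsilon s^{(j)})$. These conditions are semialgebraic, hence measurable. The first matrix is totally positive and the second has a negative minor. So each $j$ belongs to $J_\epsilon$ with probability at least $1/3$, and
$$\mathbb E\,|J_\epsilon|\ge|K|/3.$$

For fixed $(\rho,p,s)$, all these matrices are affine in $\epsilon$. Their paths through the tree are therefore constant for sufficiently small $\epsilon>0$, and $J_\epsilon$ stabilizes to a set $J$. Bounded convergence gives $\mathbb E\,|J|\ge|K|/3$. By Fubini's theorem, there is a value of $\rho$ for which $|J|\ge|K|/3$ on a set of $(p,s)$ of positive measure. Fix this $\rho$ and a generic $(p,s)$ in that set.

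Let $G$ be the product of the nonzero test polynomials on the path followed by $x(p,\epsilon s)$ for small $\epsilon$. If $j\in J$, the path of $x(p,\epsilon s^{(j)})$ leaves this path at some branching node, whose test polynomial $g$ must be nonzero. By (4.3) and genericity, $\operatorname{in}(g)(p,s)$ and $\operatorname{in}(g)(p,s^{(j)})$ have opposite signs. Hence $j\in\operatorname{Supp}(g)$. By (4.4), $J\subseteq\operatorname{Supp}(G)$. ∎

## 5. Degeneration to matrix multiplication

We keep the notation of Section 4 and show that a polynomial with large support is expensive to compute.

**5.1. Border rank.** A real trilinear form $T$ has *border rank* at most $r$ if, for some $d\ge0$, a form $\epsilon^dT+O(\epsilon^{d+1})$ is a sum of $r$ products of three linear forms with coefficients in $\mathbb R[\epsilon]$, one in each group of variables. The border rank is at least the number of linearly independent partial derivatives of $T$ with respect to any one group.

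Write $\langle e,f,g\rangle$ for the trace of the product of three matrices of variables, of sizes $e\times f$, $f\times g$ and $g\times e$. A direct sum of forms is their sum in disjoint sets of variables. We need Schönhage's asymptotic sum inequality.

**Theorem** (Schönhage [20]; see [6, Theorem 15.11]). *If $\bigoplus_{i=1}^q\langle e_i,f_i,g_i\rangle$ has border rank at most $r$, where $r>q$, then $\sum_{i=1}^q(e_if_ig_i)^{\omega/3}\le r$.*

**5.2. Lemma.** *Let $p\in\mathcal P$ and $x_0=x(p,0)$. For $j\in K$, there are a row vector $\ell_j\in\mathbb R^m$ and a column vector $u_j\in\mathbb R^n$ with the following properties.*

(a) *The differential of $\delta_j$ at $x_0$ is $z\mapsto\ell_j\,z\,u_j$.*

(b) *$u_j$ is supported on $W_j$, and its $j$-th entry is nonzero.*

(c) *For each $a$, the vectors $\ell_j$ with $j\in K_a$ are linearly independent.*

*Proof.* The matrix $x_0[V_j|W_j]$ is singular. The cofactor of its lower right entry is an initial minor of $x_0'$, and so is positive. Its adjugate therefore has rank one, and can be written as $u_j\ell_j$, where both factors have nonzero last entry. Extend $\ell_j$ and $u_j$ by zero outside $V_j$ and $W_j$. Parts (a) and (b) follow.

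Let $v_1,\dots,v_n$ be the columns of $x_0$. Then $\ell_jv_i=0$ for $i\in W_j$. We claim that $\ell_jv_{j+1}\ne0$. Indeed, $V_j\subseteq V_{j+1}$ and $W_{j+1}\subseteq W_j\cup\{j+1\}$. So if $\ell_jv_{j+1}=0$, then $\ell_j$ gives a nontrivial relation among the rows of $x_0[V_{j+1}|W_{j+1}]$. This is impossible, since $j+1\notin K$ and hence $\delta_{j+1}(x_0)>0$.

If $j<j'$ both lie in $K_a$, then $j+1\in W_{j'}$ by (4.2), so $\ell_{j'}v_{j+1}=0$. Thus the matrix $(\ell_{j'}v_{j+1})_{j',j\in K_a}$ is triangular with nonzero diagonal, which proves (c). ∎

**5.3. Proposition.** *If a nonzero polynomial $G$ is computed with $\Lambda$ multiplications, then*
$$6\Lambda\ \ge\ |\operatorname{Supp}(G)|\;h^{\omega-1}.$$

*Proof.* We may assume that the support is nonempty. Choose $(p,s)\in\mathcal P\times\mathbb R^K$ such that
$$\lambda_j=\frac{\partial\operatorname{in}(G)}{\partial s_j}(p,s)$$
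is nonzero for every $j\in\operatorname{Supp}(G)$. For the other $j\in K$ it is zero. Let $x_0,\ell_j,u_j$ be as in Lemma 5.2, and put $d=\operatorname{ord}(G)$.

**Step 1: two matrices of variables.** For each $a$, take $h\times h$ matrices of variables $X_a,Y_a,Z_a$. Let $F$ be the $h\times2h$ matrix with ones at the positions $(i,2i-1)$ and zeros elsewhere. With block sizes $h,h,2h$, put
$$N_a=\begin{bmatrix}0&X_a&0\\ 0&0&Y_aF\\ 0&0&0\end{bmatrix}.$$
Then $N_a^3=0$, and the top block row of $(I+N_a)^{-1}$ is $[\,I\ \ -X_a\ \ X_aY_aF\,]$.

Let $C_a$ be obtained from the identity matrix of size $4h$ by replacing column $2h+2i-1$ with the restriction of $u_{k(a,i)}$ to $Q_a$, for $1\le i\le h$. By Lemma 5.2(b), $C_a$ is upper triangular and invertible. By Lemma 5.2(c), there is a real $m\times h$ matrix $M_a$ such that $\ell_{k(a,i)}M_a$ is the $i$-th standard row vector, for each $i$.

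Define an $n\times n$ matrix $E$ and an $m\times n$ matrix $H$ as follows.

- $E$ equals $I+C_aN_aC_a^{-1}$ on each diagonal block $Q_a\times Q_a$, and agrees with the identity matrix elsewhere.
- $H$ equals $M_a[\,Z_a\ \ 0\ \ 0\,]C_a^{-1}$ on the columns $Q_a$, and is zero on columns outside all the $Q_a$.

The entries of both matrices are affine in the variables, and $E$ is upper unitriangular. By (4.2), for $j\in K$ the columns of $E$ indexed by $W_j$ are supported on the rows $W_j$. Hence
$$\delta_j(xE)=\delta_j(x)\qquad\text{for all }x\text{ and all }j\in K.\tag{5.1}$$

Let $j=k(a,i)$. The vector $u_j$ vanishes on the blocks other than $Q_a$, and $C_a^{-1}$ carries its restriction to $Q_a$ to the standard basis vector numbered $2h+2i-1$. The matrix $HE^{-1}$ is zero outside the blocks, and equals $M_a[\,Z_a\ \ 0\ \ 0\,](I+N_a)^{-1}C_a^{-1}$ on $Q_a$. Therefore
$$\theta_j:=\ell_j\,HE^{-1}u_j=(Z_aX_aY_a)_{ii}.\tag{5.2}$$

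**Step 2: the degeneration.** Put
$$\Phi_\epsilon=x(p,\epsilon s)\,E+\epsilon H.$$
Its entries are affine in the variables $X=(X_a)$, $Y=(Y_a)$, $Z=(Z_a)$, with coefficients in $\mathbb R[\epsilon]$. So $G(\Phi_\epsilon)$ is computed with $\Lambda$ multiplications over the ring $\mathbb R[\epsilon]$.

For $j\in K$, we have $\delta_j(x(p,\epsilon s))=\epsilon s_j$. Thus (5.1), Lemma 5.2(a) and (5.2) give
$$\delta_j(\Phi_\epsilon)=\delta_j\bigl(x(p,\epsilon s)+\epsilon HE^{-1}\bigr)=\epsilon(s_j+\theta_j)+O(\epsilon^2).$$

For $X,Y$ near zero, $\Phi_0=x_0E$ lies in $\mathcal U$. It has coordinates $(p(X,Y),0)$, where $p(X,Y)$ is polynomial, is independent of $Z$, and satisfies $p(0,0)=p$. For small $\epsilon$, the matrix $\Phi_\epsilon$ then has coordinates
$$\bigl(p(X,Y)+O(\epsilon),\ \ \epsilon(s+\theta)+O(\epsilon^2)\bigr).$$
Consequently,
$$G(\Phi_\epsilon)=\epsilon^d\,\operatorname{in}(G)\bigl(p(X,Y),\,s+\theta\bigr)+O(\epsilon^{d+1}).\tag{5.3}$$
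The left side is a polynomial in $\epsilon,X,Y,Z$, and (5.3) holds for $(X,Y,Z)$ in an open set. So $G(\Phi_\epsilon)$ is divisible by $\epsilon^d$, and its coefficient of $\epsilon^d$ agrees near the origin with the function displayed in (5.3).

In that function, $Z$ occurs only through the $\theta_j$, each of which already has degree one in each of $X$, $Y$ and $Z$. The trilinear part of its Taylor expansion is therefore
$$T=\sum_{j\in K}\lambda_j\theta_j=\sum_a\sum_{i=1}^h\lambda_{k(a,i)}\,(Z_aX_aY_a)_{ii}.$$
By Lemma A.1, the trilinear part of $G(\Phi_\epsilon)$ is a sum of at most $6\Lambda$ products over $\mathbb R[\epsilon]$. It equals $\epsilon^dT+O(\epsilon^{d+1})$. Hence $T$ has border rank at most $6\Lambda$.

**Step 3: the direct sum.** Put $r_a=|\operatorname{Supp}(G)\cap K_a|\le h$. Discard the rows of $Z_a$ and the columns of $Y_a$ that do not occur in $T$, and rescale the remaining rows of $Z_a$. This identifies $T$ with
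$$\bigoplus_{a:\ r_a>0}\langle r_a,h,h\rangle .$$
If there are $q$ summands, then $T$ has $qh^2$ linearly independent partial derivatives with respect to $X$. Thus $6\Lambda\ge qh^2>q$, and Theorem 5.1 applies. Since $\omega\le3$ and $r_a\le h$, it gives
$$6\Lambda\ \ge\ \sum_a(r_ah^2)^{\omega/3}\ =\ h^\omega\sum_a\Bigl(\frac{r_a}{h}\Bigr)^{\omega/3}\ \ge\ h^{\omega-1}\sum_ar_a .\qquad∎$$

**5.4. Theorem.** *For $8\le m\le n$, every separating randomized tree has depth at least $n\,m^{\omega-1}/35000$.*

*Proof.* Let $D$ be the depth. Apply Proposition 5.3 to the polynomial supplied by Proposition 4.4. Using (4.1), $h\ge m/6$ and $\omega\le3$, we obtain
$$18D\ \ge\ \frac{|K|}{3}\,h^{\omega-1}\ \ge\ \frac n{54}\Bigl(\frac m6\Bigr)^{\omega-1}\ \ge\ \frac{n\,m^{\omega-1}}{1944}.$$
Finally, $18\cdot1944=34992$. ∎

Any tree that recognizes total positivity or total nonnegativity with error at most $1/3$ separates. Theorem 5.4 and Corollary 2.5 therefore determine the complexity of both problems up to a factor $m^{o(1)}$, for all $8\le m\le n$.

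## Appendix A. Trilinear parts of polynomials

The following lemma is a familiar consequence of the Baur–Strassen theorem [4]; compare [3]. We give a direct proof, valid over any commutative ring.

**A.1. Lemma.** *Let $R$ be a commutative ring and $X,Y,Z$ three groups of variables. If $f\in R[X,Y,Z]$ is computed with $\Lambda$ multiplications, then its part of degree $(1,1,1)$ is a sum of at most $6\Lambda$ products of a linear form in $X$, a linear form in $Y$ and a linear form in $Z$.*

*Proof.* Write the multiplications as $q_i=a_ib_i$, and denote multihomogeneous parts by subscripts. We have
$$(q_i)_{YZ}=a_i(0)(b_i)_{YZ}+b_i(0)(a_i)_{YZ}+(a_i)_Y(b_i)_Z+(b_i)_Y(a_i)_Z .$$
By induction, the $YZ$-parts of all the $a_i,b_i,q_i$ lie in the $R$-span of the $2\Lambda$ products $(a_i)_Y(b_i)_Z$ and $(b_i)_Y(a_i)_Z$. The same argument gives $2\Lambda$ products for the $XZ$-parts and $2\Lambda$ products for the $XY$-parts.

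Let $\mathcal M$ consist of all sums obtained by multiplying each of these $6\Lambda$ products by a linear form in the remaining group of variables. Then $\mathcal M$ is an $R$-module, and each of its elements is a sum of $6\Lambda$ products of the required kind.

The part $(q_i)_{XYZ}$ equals $a_i(0)(b_i)_{XYZ}+b_i(0)(a_i)_{XYZ}$ plus six terms. Each of these terms is a linear part of one factor times the complementary bilinear part of the other, and so lies in $\mathcal M$. By induction, every $(q_i)_{XYZ}$ lies in $\mathcal M$, and hence so does $f_{XYZ}$. ∎
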